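# Smooth Splines and de Rham Sequences on Unstructured Multipatch Volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the approximation order of globally $C^r$ isogeometric splines on multipatch volumes with arbitrary extraordinary edges and vertices. On a generic trilinear geometry, splines of degree $q\ge 5r+1$ converge in $L^2$ with order exactly $q+3/2-r$, and the full order $q+1$ is attained for no degree. Splines of degree $p\ge4r+1$ recover the order $p+1$ if the degree is raised by $r$ in a thin layer along the patch boundaries. No smaller increase suffices. For arbitrary rational patches in any dimension, an increase independent of $p$ and of the mesh size is enough. The upper bounds rest on local commuting projections onto smooth multipatch de Rham complexes, which also provide $H^1$-conforming, exactly divergence-free spline approximations.

## 1 Introduction

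Isogeometric analysis [15] discretises partial differential equations with the splines that describe the geometry. One of its attractions is smoothness. On a single patch, $C^1$ splines give conforming methods for fourth-order problems, and the spline de Rham complex [6] gives continuous, exactly divergence-free velocities [12]. Most volumes, however, consist of several hexahedral patches that meet at extraordinary edges and vertices. Imposing smoothness across their interfaces can reduce or destroy convergence, an effect known as $C^1$ locking [11]. We refer to [16] for a survey.

In the plane, the situation is well understood. Collin, Sangalli and Takacs [11] identified a class of parametrisations suitable for $C^1$ coupling, which contains all bilinear ones. Error estimates of full order are proved in [13, 17], and $C^r$ spaces on bilinear geometries are constructed in [18].

For volumes, bases and dimensions of $C^1$ spaces have been studied on two trilinear patches [2, 4] and on trilinear multipatch geometries [19]. Their approximation power has been explored numerically, and a loss of order at low degrees was observed and explained in [3]. Local degree elevation was proposed as a remedy for locking in [9], on numerical evidence. Other constructions use singular parametrisations [21] or blending [20]. To our knowledge, it has remained open which order smooth splines achieve on a given unstructured volume, and in particular whether trilinear geometries share the optimality of bilinear ones.

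In this paper we settle this question for generic trilinear volumes, for every $r\geq1$ and all sufficiently high degrees. We also prove that local degree elevation removes locking on every regular, conforming rational multipatch geometry.

Our starting point is the multipatch interpolation of Buffa, Dölz, Kurz, Schöps, Vázquez and Wolf [5], which builds on [6, 7]. They conjugate an endpoint-interpolating spline projection with integration. Its tensor products then commute both with the differential operators and with traces, so that they fit together across patches. We apply this idea to the transversal Taylor coefficients of a form along each edge and face. Neighbouring patches now use different coordinates for the same data, and the projections themselves no longer match. We therefore glue the associated homotopies.

Three further ingredients are borrowed. The doubling of smoothness orders, and the way Taylor coefficients are assigned to cells, follow the simplicial construction of Hu, Lin and Wu [14]. The cellwise organisation is that of finite element systems [10]. The algebraic identities in Lemma 2(iii) are those of a splitting homotopy [1]. Smooth tensor-product complexes on Cartesian meshes can be found in [8].

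Section 2 introduces the geometry and the spaces of jets. Section 3 constructs the smooth complex and proves its approximation properties. Section 4 deduces the results on splines and shows that they are sharp. Section 5 summarises the estimates.

## 2 Smooth Splines on Multipatch Geometries

We use differential forms. In three dimensions, $d$ acts on forms of degree $k=0,1,2$ as gradient, curl and divergence, and pull-backs are the usual Piola transformations. Sobolev norms are taken componentwise. The constant hidden in $\lesssim$ may depend on the geometry, the degrees and the orders of differentiation, but not on the mesh size or on the function estimated.

**Assumption 1 (Multipatch Geometry).** The set $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded Lipschitz domain whose closure is a finite union of patches $F_j([0,1]^n)$. Each $F_j$ is injective and smooth on the closed cube, with invertible Jacobian. Two patches are disjoint or meet in the image of a face, of any dimension, of each cube. There the parametrisations agree up to a symmetry of that face.

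We call the images of the faces of the cubes *cells*. Thus vertices, edges and the patches themselves are cells. An *interface* is an $(n-1)$-cell shared by two patches. For every $m$-cell $f$ we fix one of the induced parametrisations $F_f\colon[0,1]^m\to f$. Uniform knots with spacing $h=1/N$ divide each cell into *elements*. Piecewise smooth means smooth on every closed element.

**Definition 1 (Smooth Isogeometric Splines).** For $r\ge1$, let $\mathbb S_h^{q,r}$ be the space of all $v\in C^r(\overline\Omega)$ such that each $v\circ F_j$ is, on every element, a polynomial of degree at most $q$ in each variable.

### 2.1 Jets along the Cells of the Geometry

Fix $r\geq1$ and put
$$\rho_m=2^{n-1-m}r\quad(0\le m<n),\qquad \rho_n=0,\qquad \rho_f=\rho_{\dim f}.$$

**Assumption 2 (Degree and Mesh Size).** We have $p\ge\rho_0+1$ and $N\ge p+2$.

The *weight* of a monomial form $x^\gamma dx_I$ in the variable $x_i$ is $\gamma_i+1$ if $i\in I$, and $\gamma_i$ otherwise. Its weight in a group of variables is the sum of these numbers. The operator $d$ preserves weights.

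At a point of a submanifold $M$, consider the algebra of formal Taylor series of forms. Let $\mathfrak I_M$ be the ideal generated by the functions vanishing on $M$ and their differentials. If $M=\{z=0\}$, then $\mathfrak I_M^{\rho+1}$ consists of the series whose monomials all have weight greater than $\rho$ in $z$. These ideals are invariant under $d$ and do not depend on coordinates. For a patch, $\mathfrak I_M=0$.

A *chart* of an $m$-cell $f$ is a smooth local diffeomorphism $\Psi_f(y,z)$, defined near $[0,1]^m\times\{0\}\subset\mathbb R^m\times\mathbb R^{n-m}$, with $\Psi_f(y,0)=F_f(y)$. The map of any adjacent patch provides one, after permuting and reflecting variables. In the same way, a chart of $f$ is a chart of each subcell of $f$. We fix one chart for every cell, independently of $h$.

**Definition 2 (Jets).** A *jet* along an $m$-cell $f$ is an expression
$$w=\sum_\zeta w_\zeta\wedge\zeta,$$
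where $\zeta$ runs through the monomial forms in $z$ of weight $a\le\rho_m$, and the $w_\zeta$ are piecewise smooth forms in $y\in[0,1]^m$. The complex $\mathcal J_f$ consists of the jets whose pieces on two neighbouring elements agree along their common side $\sigma$ modulo $\mathfrak I_f^{\rho_m+1}+\mathfrak I_\sigma^{\rho_{m-1}+1}$.

Each piece of a jet describes a Taylor series modulo $\mathfrak I_f^{\rho_f+1}$. Hence jets can be rewritten in any other chart by the chain rule, and $\mathcal J_f$ does not depend on the chart.

Say that a form in $y$ is of class $\mathcal C^\kappa$ if its Taylor coefficients of weight at most $\kappa$ in $y_i-t$ do not jump across any knot plane $y_i=t$. The condition in Definition 2 means that $w_\zeta$ is of class $\mathcal C^{\rho_{m-1}-a}$ when $\zeta$ has weight $a$.

**Definition 3 (Compatible Families).** Let $e$ be a proper subcell of $f$. Two jets $w_e\in\mathcal J_e$ and $w_f\in\mathcal J_f$ are *compatible* if, on every element of $e$, the corresponding pieces agree modulo $\mathfrak I_f^{\rho_f+1}+\mathfrak I_e^{\rho_e+1}$. We denote by $\mathcal F$ the complex of all families $w=(w_f)_f$ in which every such pair is compatible.

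In the chart of $f$, the subcell is $e=\{z=0,\ y_i=\epsilon_i\text{ for }i\in A\}$, with $A\ne\emptyset$ and $\epsilon_i\in\{0,1\}$. The Taylor coefficient *of type* $(e,a,b)$ collects the terms of weight $a\le\rho_f$ in $z$ and of weight $b_i$ in $y_i-\epsilon_i$, $i\in A$. Its entries are forms in the remaining variables. Compatibility means that these coefficients of $w_e$ and $w_f$ agree whenever
$$a+\sum_{i\in A}b_i\le\rho_e.\tag{1}$$
Every smooth form on $\overline\Omega$ defines a compatible family.

**Lemma 1 (Conformity).** A family in $\mathcal F$ is determined by its components on the patches. These define a form with coefficients in $W^{r,\infty}(\Omega)$. A family of $0$-forms defines a function in $W^{r+1,\infty}(\Omega)\subset C^r(\overline\Omega)$.

*Proof.* Compatibility with an adjacent patch determines $w_e$. Across an interface or a knot surface, locally given by $z=0$, the pieces agree up to terms of weight $r+1$ in $z$. The coefficients of their difference are therefore $O(z^r)$, and $O(z^{r+1})$ for $0$-forms. ∎

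We identify families with these forms.

## 3 Approximation Properties of a Smooth Multipatch Complex

### 3.1 Interpolation Operators on a Single Cell

Let $S^p$ denote the $C^{p-1}$ splines of degree $p$ on our knots. We recall from [22, Thm. 4.41] that B-splines $b_i$ have dual functionals with $|\lambda_i(g)|\lesssim\|g\|_{L^\infty(\operatorname{supp}b_i)}$.

Define a projection $\pi_0$ onto $S^p$ as follows. Its first and last $p+1$ B-spline coefficients are chosen so that, on the two end elements, $\pi_0g$ is the Taylor polynomial of $g$ at the respective endpoint. These two sets of coefficients are disjoint since $N\geq p+2$. All other coefficients are $\lambda_i(g)$. Iterating the conjugation of [5, Sec. 3.1], we set
$$\pi_{a+1}g=\partial_y\,\pi_a\int_0^y g,\qquad T_ag=(1-\pi_a)\int_0^y g,\qquad 0\le a\le\rho_1.\tag{2}$$
By induction, $\pi_a$ projects onto $S^{p-a}$ and interpolates the derivatives of order at most $p-a$ at both endpoints.

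Fix $a$, and define operators on forms on $[0,1]$ with continuous $0$-form part by
$$\pi(g_0+g_1dy)=\pi_ag_0+(\pi_{a+1}g_1)\,dy,\qquad T(g_0+g_1dy)=T_ag_1 .$$
It follows from (2) that
$$1-\pi=dT+Td,\qquad T^2=\pi T=T\pi=0 .$$
Moreover, $\pi$ preserves the endpoint Taylor coefficients of weight at most $p-a$, and these coefficients vanish on the range of $T$.

On the coefficients $w_\zeta$ of weight $a$ of a jet along an $m$-cell $f$, put
$$\Pi_f=\pi^{\otimes m},\qquad T_f=\sum_{i=1}^m\pi^{\otimes(i-1)}\otimes T\otimes 1^{\otimes(m-i)},$$
with the usual signs for graded tensor products. Both operators act on $\mathcal J_f$, because $p-1\ge\rho_0$. The range $S_f$ of $\Pi_f$ is the complex of *spline jets*. It contains the jets of all polynomial forms of total weight at most $p$ in $(y,z)$.

Differentiation in $z$ preserves $a$, so it anticommutes with $T_f$. A telescoping sum now gives
$$1-\Pi_f=dT_f+T_fd,\qquad T_f^2=\Pi_fT_f=T_f\Pi_f=0,\qquad T_fdT_f=T_f.\tag{3}$$

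Next we separate the boundary data. For $\epsilon\in\{0,1\}$ and $0\le b\le p-a$, the univariate operator $H_{(\epsilon,b)}$ takes the Taylor term of weight $b$ at $\epsilon$. It continues this term from the end element to a form in $S^{p-a}\oplus S^{p-a-1}dy$, using only the B-splines that are active on that element. The result vanishes on the opposite end element. Together with $H_\infty=1-\sum H_{(\epsilon,b)}$, these are complementary projections.

For a tuple $\beta=(\beta_1,\dots,\beta_m)$ of such labels, let $H_{a,\beta}$ act as $H_{\beta_1}\otimes\dots\otimes H_{\beta_m}$ on the coefficients of weight $a$, and as zero on all others.

**Definition 4 (Boundary Part).** The subcell $e=\{z=0,\ y_i=\epsilon_i,\ i\in A\}$ *carries* $(a,\beta)$ if $\beta_i=(\epsilon_i,b_i)$ for $i\in A$ and (1) holds. Let $B_f$ be the sum of the $H_{a,\beta}$ over all pairs carried by some proper subcell, and put
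$$\tau_f=T_f(1-B_f).$$
For a vertex we set $\Pi_f=1$ and $T_f=B_f=0$.

Let $\mathcal J_f^\circ$ be the subcomplex of jets that are compatible with zero on all proper subcells, and let $S_f^\circ=S_f\cap\mathcal J_f^\circ$.

**Lemma 2 (Cellwise Homotopy).**

(i) $B_f$ is a projection with kernel $\mathcal J_f^\circ$, and $B_fS_f\subset S_f$.

(ii) $\Pi_f$ and $T_f$ map $\mathcal J_f^\circ$ into itself.

(iii) $\tau_f$ maps into $\mathcal J_f^\circ$, vanishes on $S_f$, and satisfies $\tau_f^2=0$ and $\tau_fd\tau_f=\tau_f$.

*Proof.* The $H_{a,\beta}$ are complementary projections that preserve $S_f$. If $e$ carries $(a,\beta)$, then $H_{a,\beta}$ reads only a coefficient of type $(e,a,b)$ satisfying (1). So $B_f$ vanishes on $\mathcal J_f^\circ$. Conversely, a coefficient of such a type vanishes on the range of $H_{a,\beta}$ unless $\beta_i=(\epsilon_i,b_i)$ for all $i\in A$. In that case $(a,\beta)$ is carried. Hence $1-B_f$ maps into $\mathcal J_f^\circ$, which proves (i).

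Consider a vanishing coefficient of type $(e,a,b)$ with (1). Applying $\pi$ or $T$ in a direction $i\in A$ preserves or annihilates it, since $b_i\le p-a$. In a direction $i\notin A$, the operator acts on the coefficient itself. This proves (ii).

By (i) and (ii), $1-B_f$ is the identity on the ranges of $\tau_f$ and $d\tau_f$. Now (iii) follows from (3). ∎

**Lemma 3 (Extension of Boundary Jets).** Let $w=(w_e)$ be a compatible family on the proper subcells of $f$. There is a jet $X_fw\in\mathcal J_f$, depending linearly on $w$, which is compatible with all $w_e$. A jet $w_f$ is compatible with all $w_e$ if and only if $B_fw_f=X_fw$.

*Proof.* Write all $w_e$ in the chart of $f$. If $e$ carries $(a,\beta)$, then $H_{a,\beta}w_e$ is defined. We show that it does not depend on the choice of $e$.

Suppose first that $e'\subset e$ both carry the pair. The monomials of the type determined by $e'$, $a$ and $\beta$ have normal weight at most $\rho_e$ along $e$, and at most $\rho_{e'}$ along $e'$. Their coefficients in $w_e$ and $w_{e'}$ therefore agree, by compatibility. If neither of two carrying cells $e,e'$ contains the other, then $e\cap e'$ has smaller dimension than both. Thus $\rho_{e\cap e'}\ge\rho_e+\rho_{e'}$, so $e\cap e'$ also carries the pair, and the first case applies.

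Define $X_fw=\sum H_{a,\beta}w_e$, with one term for each carried pair. If $\dim e\geq1$, the coefficients of $w_e$ are of class at least $\mathcal C^{2\rho_e-\rho_e}$, and $\rho_e\ge\rho_{\dim f-1}$. Hence $X_fw\in\mathcal J_f$.

Fix a type $(e,a,b)$ with (1). Only the terms with $\beta_i=(\epsilon_i,b_i)$ for $i\in A$ contribute to this coefficient of $X_fw$, and all of them may be computed from $w_e$. Summation over the remaining labels gives the identity. So $X_fw$ is compatible with $w_e$. The last assertion follows from $B_fX_fw=X_fw$ and Lemma 2(i). ∎

To measure a jet or a family at $x\in\overline\Omega$, put
$$[w]_\mu(x)=\max h^{|\gamma|}\,|\partial^\gamma w_f(y,0)|.$$
The maximum runs over derivatives in $(y,z)$ of order $|\gamma|\le\mu$, and over all cells and pieces with $F_f(y)=x$. An operator $L$ is *local of order* $j$ if for every $\mu$ there are $\mu'$ and $R$, independent of $h$, such that
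$$[Lw]_\mu(x)\lesssim h^j\sup_{|x'-x|\le Rh}[w]_{\mu'}(x').$$
Orders add under composition.

**Proposition 1 (Locality and Stability).** The operator $d$ is local of order $-1$. The operators $\Pi_f$, $B_f$ and $X_f$ are local of order $0$, and $T_f$ and $\tau_f$ are local of order $1$.

*Proof.* For $\pi_0$ and $H_{(\epsilon,b)}$, order $0$ follows by scaling. Suppose that $\pi_a$ has order $0$. As it reproduces constants, the lower limit of integration in (2) may be moved to the point of evaluation. Thus $T_a$ has order $1$, and $\pi_{a+1}=1-\partial_yT_a$ has order $0$. The bounds pass to tensor products by treating the other variables as parameters. A change of chart has order $0$ by the chain rule, since $h\le1$. ∎

### 3.2 Global Interpolation Operators

For $w\in\mathcal F$ and $1\le m\le n$, define a family $\mathcal T_mw$ by increasing dimension:
$$(\mathcal T_mw)_f=\begin{cases}0,&\dim f<m,\\ \tau_fw_f,&\dim f=m,\\ X_f(\mathcal T_mw),&\dim f>m.\end{cases}\tag{4}$$
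It is compatible by Lemmas 2 and 3.

**Definition 5 (Smooth Multipatch Complex).** With $\Sigma_m=d\mathcal T_m+\mathcal T_md$, we set
$$I_h=(1-\Sigma_n)\cdots(1-\Sigma_1),\qquad W_h=\{w\in\mathcal F:\ \tau_fw_f=\tau_fdw_f=0\text{ for all }f\}.$$
We write $W_h^k$ for the $k$-forms in the complex $W_h$.

**Theorem 1 (Structure of the Smooth Complex).** Let Assumptions 1 and 2 hold.

(i) $I_h$ is a projection of $\mathcal F$ onto $W_h$. It is local of order $0$ and commutes with $d$.

(ii) $W_h$ has dimension $O(h^{-n})$ and a basis with supports of diameter $O(h)$. Outside a layer of width $O(h)$ along the patch boundaries, its members coincide with forms of the tensor-product spline complex of degree $p$.

(iii) The cohomology of $W_h$ is isomorphic to that of $\Omega$.

*Proof.* (i) Each $\Sigma_m$ commutes with $d$, has order $0$ and vanishes on $W_h$. On an $m$-cell, $1-\Sigma_m$ acts as $1-d\tau_f-\tau_fd$. By Lemma 2(iii), the result and its derivative are annihilated by $\tau_f$. The later factors of $I_h$ do not change this component.

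(ii) We claim that the members of $W_h$ are exactly the families built recursively by
$$w_f=X_fw+s_f+T_fc_f,\qquad c_f=X_fdw-dX_fw,\qquad s_f\in S_f^\circ.\tag{5}$$
Here $c_f\in\mathcal J_f^\circ$, since both of its terms are compatible with $dw$.

Let $w\in W_h$ and $w^\circ=w_f-X_fw=(1-B_f)w_f$. Then $T_fw^\circ=0$ and $dw^\circ=(1-B_f)dw_f+c_f$. Thus (3) gives $w^\circ=\Pi_fw^\circ+T_fc_f$, which is (5). Conversely, (5) implies
$$(1-B_f)w_f=s_f+T_fc_f,\qquad (1-B_f)dw_f=ds_f+dT_fc_f-c_f .$$
By (3), $T_f$ annihilates both expressions, and $s_f=\Pi_f(1-B_f)w_f$.

Hence $W_h$ is linearly isomorphic to $\bigoplus_fS_f^\circ$. The space $S_f^\circ$ is the sum of the $H_{a,\beta}S_f$ over the pairs that are not carried. It has a basis of locally supported tensor products, and (5) enlarges their supports by $O(h)$. On a patch, $X_fw+T_fc_f$ is supported within $O(h)$ of the boundary.

(iii) Filter $W_h$ by the lowest dimension in which a family has a non-zero component. By (5), the successive quotients are the complexes $\bigoplus_{\dim f=m}S_f^\circ$. Their parts of weight $a\ge1$ are exact, since contraction with $a^{-1}z\cdot\partial_z$ is a contracting homotopy.

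For $a=0$, the univariate splines in the range of $H_\infty$ form a complex with cohomology $\mathbb R$ in degree one, detected by the integral. Modulo this complex, the range of $H_{(\epsilon,b)}$ is exact for $b\ge1$. Labels with $b=0$ do not occur in $S_f^\circ$, because they are always carried.

Filtering by the number of labels different from $\infty$ and using the Künneth formula, we find that $S_f^\circ$ has cohomology $\mathbb R$ in degree $\dim f$ only. It is detected by integration over $f$. By the five lemma, integration over the cells induces an isomorphism onto the cellular cohomology. ∎

### 3.3 Convergence Properties of the Interpolation Operators

Let $\varphi\in C_c^\infty(\mathbb R^n)$ have integral one and vanishing moments of orders $1,\dots,p$. Put $\varphi_h=h^{-n}\varphi(\cdot/h)$.

**Theorem 2 (Approximation by the Smooth Complex).** Let Assumptions 1 and 2 hold, and let $0\le s\le p+1-k$ be an integer. For every $\mu$ there are $\mu'$ and $R$ such that all smooth $k$-forms on $\overline\Omega$ satisfy
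$$[u-I_hu]_\mu(x)\lesssim\sum_{|\gamma|\le\mu'}h^{\max(s,|\gamma|)}\|\partial^\gamma u\|_{L^\infty(\Omega\cap B(x,Rh))}.\tag{6}$$
Let $0\le\ell\le s$ be an integer with $\ell\le r$, or $\ell\le r+1$ if $k=0$. Then all $k$-forms in $H^s(\mathbb R^n)$ satisfy
$$\|u-I_h(\varphi_h*u)\|_{H^\ell(\Omega)}\lesssim h^{s-\ell}\|u\|_{H^s(\mathbb R^n)}.\tag{7}$$

*Proof.* We have
$$1-I_h=\sum_{m=1}^n(1-\Sigma_n)\cdots(1-\Sigma_{m+1})\,\Sigma_m .$$
By Proposition 1, it suffices to bound $h^{-1}\tau_fu_f$ and $\tau_fdu_f$ by the right-hand side of (6).

At the point under consideration, subtract from $\Psi_f^*u$ its Taylor polynomial with coefficients of degree less than $s$. This polynomial has total weight at most $s-1+k\le p$, so it is annihilated by $\tau_f$ and $\tau_fd$. Within distance $O(h)$, the scaled derivatives of the remainder are bounded by the scaled derivatives of $\Psi_f^*u$ of order at least $s$. Proposition 1 and the chain rule give (6).

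For $u^h=\varphi_h*u$, the usual convolution estimates are $\|u-u^h\|_{H^\ell}\lesssim h^{s-\ell}\|u\|_{H^s}$ and
$$h^{\max(s,|\gamma|)}\|\partial^\gamma u^h\|_{L^\infty(B(x,Rh))}\lesssim h^{s-n/2}\|u\|_{H^s(B(x,R'h))}.$$
Insert the latter into (6), square, and integrate over $x$. With Lemma 1, this proves (7). ∎

By Stein's extension theorem [23], (7) bounds the best approximation error of any form in $H^s(\Omega)$.

## 4 Approximation Properties of Smooth Spline Spaces

The members of $W_h$ need not be piecewise polynomial in the boundary layer, since $X_f$ involves changes of chart. We now remove this defect. For scalar functions, this is possible on every rational geometry.

**Theorem 3 (Rational Geometries).** Let Assumptions 1 and 2 hold, and let all $F_j$ be rational, with denominators that do not vanish on the closed cube. There is an integer $c$, depending only on $r$ and the geometry, and a subspace $U_h\subset\mathbb S_h^{p+c,r}$ with the properties in Theorem 1(ii), such that
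$$\inf_{v\in U_h}\|u-v\|_{H^\ell(\Omega)}\lesssim h^{s-\ell}\|u\|_{H^s(\Omega)}\tag{8}$$
for all integers $0\le\ell\le r+1$ and $\ell\le s\le p+1$.

*Proof.* Use adjacent patch maps as charts. We choose polynomials $\omega_f(y)$ without zeros on the closed parameter cubes, by decreasing dimension, starting with $\omega_f=1$ on the patches.

Suppose that $\omega_f$ is known for all $f\supsetneq e$. Rewrite a scalar jet along $e$ in the chart of $f$, and divide by $\omega_f$. On the coefficients, this is a linear differential operator $L_{ef}$ of order at most $\rho_e$. The transition map restricts to a symmetry of the parameter cube of $e$. Its derivatives there are polynomials in the derivatives of the two charts and in $1/\det D\Psi_e$. Thus $L_{ef}$ has rational coefficients, with denominators that do not vanish on the cube.

Let $\delta_e$ be the product of these denominators for all $f\supsetneq e$, and put $\omega_e=\delta_e^{\rho_e+1}$. By the Leibniz rule, $g\mapsto L_{ef}(\omega_eg)$ has polynomial coefficients. Let $c_0$ bound their degrees. It does not depend on $p$ or $h$.

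Now represent every scalar jet $w_f$ by $\bar w_f=w_f/\omega_f$, and let the cellwise operators act on this representative. Multiplication by a smooth function without zeros preserves all ideals of Section 2.1, so Lemma 3 and Proposition 1 remain valid.

The operator $\sigma_f=(1-\Pi_f)(1-B_f)$ is a projection of order $0$. It maps into $\mathcal J_f^\circ$ and vanishes on $S_f$. Define $\Sigma_m$ by the right-hand side of (4), with $\sigma_f$ in place of $\tau_f$. As before, $(1-\Sigma_n)\cdots(1-\Sigma_1)$ is a local projection. Its range $U_h$ consists of the families with
$$\bar w_f=X_fw+s_f,\qquad s_f\in S_f^\circ .$$
This recursion gives the local basis. It also shows inductively that the coefficients of $\bar w_f$ are piecewise polynomials of degree at most $p+c_0\dim f$ in each variable. So we may take $c=nc_0$. Finally, the proof of Theorem 2 applies with the Taylor polynomial of $(u\circ\Psi_f)/\omega_f$. ∎

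For trilinear volumes we obtain the whole complex, with an explicit degree.

**Assumption 3 (Trilinear Geometry).** We have $n=3$, all $F_j$ are trilinear, and every interface is either non-planar or a parallelogram.

There is no condition on the valences or on the boundary faces. Every Lipschitz polyhedron has such a parametrisation. Indeed, split each tetrahedron of a triangulation into four hexahedra, and slightly perturb the barycentres of the tetrahedra and of the interior triangles. Every interface has one of these points as a vertex.

For a non-planar interface $f$ there are affine coordinates $x$ in which the two adjacent patches read
$$F^\pm(\xi_1,\xi_2,\nu)=(\xi_1,\xi_2,\xi_1\xi_2)+\nu D^\pm(\xi_1,\xi_2),\tag{9}$$
with bilinear $D^\pm$. Their Jacobian determinants on $f$ are
$$\alpha^\pm=D_3^\pm-\xi_1D_2^\pm-\xi_2D_1^\pm .$$

**Theorem 4 (Trilinear Geometries).** Under Assumptions 1–3, the charts can be chosen so that, for all $w\in W_h$, the forms $F_j^*w$ are piecewise polynomial of weight at most $p+r$ in each variable. In particular, $W_h^0\subset\mathbb S_h^{p+r,r}$.

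*Proof.* Take affine charts for vertices, edges and parallelogram interfaces, and the patch map for a boundary face. For a non-planar interface take
$$\Psi_f(y,z)=(y_1,y_2,y_1y_2+z)$$
in the coordinates of (9).

We follow the recursion (5). On coefficients of weight $a$, the operators $d$, $H_{a,\beta}$ and $T_f$ preserve any bound on the weight in $y_i$ that is at least $p-a$. So only the changes of chart need to be examined.

On vertices and edges, $w_f$ is a spline jet. Each piece is therefore represented by a sum of products of at most $p$ factors, each of which is an affine function of $x$ or its differential. Under a trilinear map, such a product has weight at most $p$ in each variable. This settles the boundary faces, and the contributions of vertices, edges and boundary faces to a patch.

In the chart of an interface, an affine function is a bilinear function of $y$ plus a multiple of $z$. Hence every monomial of $w_f$ on an interface satisfies
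$$(\text{weight in }y_i)+(\text{weight in }z)\le p,\qquad i=1,2.\tag{10}$$

It remains to pass from an interface to a patch. By (9),
$$y_1=\xi_1+\nu D_1,\qquad y_2=\xi_2+\nu D_2,\qquad z=\nu\alpha-\nu^2D_1D_2,$$
and $z=\nu D_3$ for a parallelogram. Assign to a monomial form its weight in $\xi_1$ minus its weight in $\nu$. This number is additive under products and preserved by $d$. It is at most $1$ for the monomials of $y_1$ and $z$, and at most $0$ for those of $y_2$. By (10), it is at most $p$ for the pull-back of $w_f$.

Only terms of weight at most $r$ in $\nu$ enter the extension, and these have weight at most $p+r$ in $\xi_1$. The same argument applies to $\xi_2$. ∎

**Remark 1.** In the plane, the proper cells are vertices and edges. The first part of the proof then gives $W_h^0\subset\mathbb S_h^{p,r}$ on every bilinear geometry, for $p\ge2r+1$. So no elevation is needed there, in agreement with [17, 18].

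**Corollary 1 (Clamped and No-Slip Boundary Conditions).** In the setting of Theorem 4, let $r=1$ and let all boundary faces be planar. If $u\in C^\infty(\overline\Omega)\cap H^2_0(\Omega)$, then $I_hu\in H_0^2(\Omega)$ and
$$\|u-I_hu\|_{H^2(\Omega)}=O(h^{p-1}).$$
If $\mathbf u\in C^\infty(\overline\Omega)^3\cap H_0^1(\Omega)^3$ is divergence-free and is regarded as a $2$-form, then $I_h\mathbf u\in H_0^1(\Omega)^3$ is divergence-free and
$$\|\mathbf u-I_h\mathbf u\|_{H^1(\Omega)}=O(h^{p-2}).$$

*Proof.* Both $u$ and $\mathbf u$ belong to $\mathfrak I_g^2$ along every boundary face $g$. For $\mathbf u$, this uses that the normal derivative of its normal component vanishes, by the divergence constraint.

In the affine chart of an edge $e\subset g$, the plane of $g$ is given by a linear equation in $z$. As $\tau_e$ treats all coefficients of one weight alike, it preserves $\mathfrak I_g^2$. So do $\tau_g$ and $X_g$, which act on each weight separately, and so does $d$. Thus $I_h$ preserves both boundary conditions. The remaining assertions follow from $dI_h=I_hd$ and (6). ∎

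By Céa's lemma, these rates carry over to the conforming Galerkin approximation of smooth solutions of the biharmonic problem, and to the velocity of the Stokes problem.

We now show that the elevation by $r$ cannot be avoided. Call an interface between two trilinear patches *generic* if it is non-planar, the polynomials $\alpha^+$ and $\alpha^-$ are coprime, and one of them has degree two in one of the variables.

For a non-planar interface, this holds for almost every position of the other eight vertices. Indeed, $\alpha^+$ has degree two in $\xi_1$ unless $\partial_{\xi_1}D_2^+=0$. Moreover, adding a constant $t$ to $D_3^-$ adds $t$ to $\alpha^-$, and each irreducible factor of $\alpha^+$ divides $\alpha^-+t$ for at most one $t$.

**Theorem 5 (Exact Approximation Order).** Let Assumption 1 hold with $n=3$, and let $0\le\ell\le r+1$ be an integer.

(i) Under Assumption 3, for $q\ge5r+1$ and every $u\in C^\infty(\overline\Omega)$,
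$$\inf_{v\in\mathbb S_h^{q,r}}\|u-v\|_{H^\ell(\Omega)}=O\big(h^{q-r+3/2-\ell}\big).$$

(ii) Suppose that there is a generic interface, and let $q\ge r$ and $\ell\le q-r+1$. Then there is a polynomial $u$ of degree $q+1$ such that
$$\|u-v\|_{H^\ell(\Omega)}\gtrsim h^{q-r+3/2-\ell}$$
for all $v\in\mathbb S_h^{q,r}$. The bound remains true if the degree of $v$ is restricted only on the elements adjacent to that interface.

### 4.1 Proof of Theorem 5

The lower bound comes from a differential equation that every smooth spline satisfies on the interface. We use the coordinates (9) and assume, after relabelling, that $\alpha^+$ has degree two in $\xi_1$.

**Lemma 4 (Traces of Physical Derivatives).** Let $v\in C^r(\overline\Omega)$ be a spline of degree $q$ on the elements adjacent to a generic interface $f$, and let $|\gamma|\le r$. On every element of $f$, the trace of $\partial_x^\gamma v$ is a polynomial in $(\xi_1,\xi_2)$ of degree at most $q-|\gamma|$ in $\xi_1$.

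*Proof.* Computed from the side $\pm$, the trace is a rational function whose denominator is a power of $\alpha^\pm$. The two expressions agree and the $\alpha^\pm$ are coprime, so the trace is a polynomial.

Let $\mathcal R_j$ be the space of formal power series in $\nu$ whose coefficients are rational in $(\xi_1,\xi_2)$ and of degree at most $j$ in $\xi_1$. The degree of a quotient is the difference of the degrees. The operators $\partial_{\xi_2}$ and $\partial_\nu$ preserve $\mathcal R_j$, and $\partial_{\xi_1}$ maps it to $\mathcal R_{j-1}$.

The components of $F^+$ lie in $\mathcal R_1$, so $\det DF^+\in\mathcal R_2$. Its constant term $\alpha^+$ has degree exactly two, hence $1/\det DF^+\in\mathcal R_{-2}$. By Cramer's rule,
$$(\partial_{x_1}v)\circ F^+=\frac{\det D(v\circ F^+,F_2^+,F_3^+)}{\det DF^+},$$
and similarly for $x_2$ and $x_3$. If $v\circ F^+\in\mathcal R_j$, the numerator lies in $\mathcal R_{j+1}$. Thus each physical derivative maps $\mathcal R_j$ to $\mathcal R_{j-1}$. We start from $j=q$ and iterate. ∎

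*Proof of Theorem 5.* We begin with (ii). Put $M=q-r+1$ and $G_av=(\partial_{x_3}^av)|_f$ for $0\le a\le r$.

Fix $t\in(0,1)$ that is not a knot. On $f$, the lines $\xi_1=\text{const}$ are straight, with direction $(0,1,\xi_1)$. Since $(0,1,t)=(0,1,\xi_1)+(t-\xi_1)(0,0,1)$, we have
$$\big((\partial_{x_2}+t\,\partial_{x_3})^rv\big)\big|_f=\sum_{a=0}^r\binom ra(t-\xi_1)^a\,\partial_{\xi_2}^{r-a}G_av .$$
By Lemma 4, the left-hand side has degree less than $M$ in $\xi_1$. Differentiate $M$ times in $\xi_1$ and evaluate at $\xi_1=t$. As $t$ was arbitrary, on every element of $f$,
$$Lv:=\sum_{a=0}^{\min(r,M)}(-1)^a\binom ra\frac{M!}{(M-a)!}\,\partial_{\xi_2}^{r-a}\partial_{\xi_1}^{M-a}G_av=0.\tag{11}$$

Take $u=x_1^Mx_2^r$. Then $G_0u=\xi_1^M\xi_2^r$ and $G_au=0$ for $a\ge1$. The error $E=u-v$ therefore satisfies $LE=M!\,r!$.

Multiply this identity by a fixed function $\chi(\xi_2)\in C_c^\infty(0,1)$ of integral one, and integrate over the parameter square. Since $G_aE$ is piecewise polynomial and of class $C^{r-a}$, all derivatives in $\xi_2$ can be moved onto $\chi$ without jump terms. With elementwise derivatives in $\xi_1$, we obtain
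$$1\lesssim\sum_{a=0}^{\min(r,M)}\|\partial_{\xi_1}^{M-a}G_aE\|_{L^2((0,1)^2)}.$$

Each term on the right is a combination, with bounded coefficients, of traces of derivatives of $E\circ F^+$ of order at most $M$. On the elements adjacent to $f$, this function is a polynomial of degree at most $q+1$ in each variable. As $\ell\le M$, the inverse and trace inequalities for polynomials give
$$1\lesssim h^{-1/2-(M-\ell)}\|E\|_{H^\ell(\Omega)}.$$
This is (ii).

For (i), put $p=q-r\ge4r+1$ and let $h$ be small enough for Assumption 2. By Theorem 4, $w=I_hu\in\mathbb S_h^{q,r}$. By (6), the elementwise derivatives of $u-w$ of order $j$ are $O(h^{p+1-j})$.

On each patch, let $Q$ be the tensor-product quasi-interpolant [22] onto the $C^r$ splines of degree $q$. Let $Q^\circ$ arise from $Q$ by omitting the B-splines whose supports meet the patch boundary. Then
$$v=w+Q^\circ(u-w)\in\mathbb S_h^{q,r}.$$
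By local stability, the derivatives of $u-v$ of order at most $\ell$ are $O(h^{p+1-\ell})$ everywhere. Outside a layer of volume $O(h)$ we have $u-v=(1-Q)u$, and there they are $O(h^{q+1-\ell})$. The total error is $O(h^{p+3/2-\ell}+h^{q+1-\ell})$, and the first term dominates because $r\ge1$. ∎

## 5 Conclusion

We have obtained approximation estimates for globally smooth splines without any restriction on the valences of the edges and vertices of a multipatch geometry.

Under Assumptions 1–3, the complex $W_h$ consists of splines of degree $p$, raised to $p+r$ in a layer of width $O(h)$. It has a local basis, the correct cohomology and a local commuting projection, and
$$\inf_{w\in W_h^0}\|u-w\|_{H^\ell(\Omega)}\lesssim h^{s-\ell}\|u\|_{H^s(\Omega)},\qquad \ell\le r+1,\quad \ell\le s\le p+1,$$
$$\inf_{w\in W_h^k}\|u-w\|_{H^\ell(\Omega)}\lesssim h^{s-\ell}\|u\|_{H^s(\Omega)},\qquad \ell\le r,\quad \ell\le s\le p+1-k .$$
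These estimates follow from Theorems 2 and 4. Theorem 3 extends the first one to all rational geometries in any dimension, with an elevation independent of $p$ and $h$.

If some interface is generic, Theorem 5 shows that $r$ is the least elevation giving the order $p+1$. It also shows that $\mathbb S_h^{q,r}$ has $L^2$ order exactly $q+3/2-r$ for $q\ge5r+1$. In particular, $C^1$ splines of uniform degree $q\ge6$ converge in $H^2$ with order $q-3/2$. This is half an order less than on a single patch or on a bilinear planar geometry.

Some questions remain. We have no matching upper bound for $q\le5r$. Planar interfaces that are not parallelograms are covered only by Theorem 3, whose constant $c$ we have not optimised. Finally, we have not studied the dependence of the constants on the degree, or the inf-sup stability of the pressure in the Stokes problem.

## References

1. Barnes, D.W., Lambe, L.A.: A fixed point approach to homological perturbation theory. Proc. Amer. Math. Soc. **112** (1991)
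2. Birner, K., Jüttler, B., Mantzaflaris, A.: Bases and dimensions of $C^1$-smooth isogeometric splines on volumetric two-patch domains. Graph. Models **99** (2018)
3. Birner, K., Jüttler, B., Mantzaflaris, A.: Approximation power of $C^1$-smooth isogeometric splines on volumetric two-patch domains. In: Isogeometric Analysis and Applications 2018. Springer (2021)
4. Birner, K., Kapl, M.: The space of $C^1$-smooth isogeometric spline functions on trilinearly parameterized volumetric two-patch domains. Comput. Aided Geom. Design **70** (2019)
5. Buffa, A., Dölz, J., Kurz, S., Schöps, S., Vázquez, R., Wolf, F.: Multipatch approximation of the de Rham sequence and its traces in isogeometric analysis. Numer. Math. **144** (2020). arXiv:1806.01062
6. Buffa, A., Rivas, J., Sangalli, G., Vázquez, R.: Isogeometric discrete differential forms in three dimensions. SIAM J. Numer. Anal. **49** (2011)
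7. Buffa, A., Vázquez, R., Sangalli, G., Beirão da Veiga, L.: Approximation estimates for isogeometric spaces in multipatch geometries. Numer. Methods Partial Differential Equations **31** (2015)
8. Bonizzoni, F., Kanschat, G.: $H^1$-conforming finite element cochain complexes and commuting quasi-interpolation operators on Cartesian meshes. Calcolo **58** (2021)
9. Chan, C.L., Anitescu, C., Rabczuk, T.: Strong multipatch $C^1$-coupling for isogeometric analysis on 2D and 3D domains. Comput. Methods Appl. Mech. Engrg. **357** (2019)
10. Christiansen, S.H., Hu, K.: Generalized finite element systems for smooth differential forms and Stokes' problem. Numer. Math. **140** (2018)
11. Collin, A., Sangalli, G., Takacs, T.: Analysis-suitable $G^1$ multi-patch parametrizations for $C^1$ isogeometric spaces. Comput. Aided Geom. Design **47** (2016)
12. Evans, J.A., Hughes, T.J.R.: Isogeometric divergence-conforming B-splines for the Darcy–Stokes–Brinkman equations. Math. Models Methods Appl. Sci. **23** (2013)
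13. Hasanova, F., Takacs, S., Takacs, T.: Robust approximation error estimates for analysis-suitable $G^1$ isogeometric multi-patch discretizations. Preprint
14. Hu, J., Lin, T., Wu, Q.: A construction of $C^r$ conforming finite element spaces in any dimension. Found. Comput. Math. **24** (2024)
15. Hughes, T.J.R., Cottrell, J.A., Bazilevs, Y.: Isogeometric analysis: CAD, finite elements, NURBS, exact geometry and mesh refinement. Comput. Methods Appl. Mech. Engrg. **194** (2005)
16. Hughes, T.J.R., Sangalli, G., Takacs, T., Toshniwal, D.: Smooth multi-patch discretizations in isogeometric analysis. In: Handbook of Numerical Analysis, vol. 22. Elsevier (2021)
17. Kapl, M., Sangalli, G., Takacs, T.: A family of $C^1$ quadrilateral finite elements. Adv. Comput. Math. **47** (2021)
18. Kapl, M., Vitrih, V.: $C^s$-smooth isogeometric spline spaces over planar bilinear multi-patch parameterizations. Adv. Comput. Math. **47** (2021)
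19. Kapl, M., Vitrih, V.: $C^1$ isogeometric spline space for trilinearly parameterized multi-patch volumes. Comput. Math. Appl. **117** (2022)
20. Koh, K.J., Toshniwal, D., Cirak, F.: An optimally convergent smooth blended B-spline construction for semi-structured quadrilateral and hexahedral meshes. Comput. Methods Appl. Mech. Engrg. **399** (2022)
21. Peters, J.: Refinable tri-variate $C^1$ splines for box-complexes including irregular points and irregular edges. Comput. Aided Geom. Design **80** (2020)
22. Schumaker, L.L.: Spline Functions: Basic Theory, 3rd edn. Cambridge University Press (2007)
23. Stein, E.M.: Singular Integrals and Differentiability Properties of Functions. Princeton University Press (1970)
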